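\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\def\cA{\mathcal{A}}
\def\cG{\mathcal{G}}
\def\cH{\mathcal{H}}
\def\cK{\mathcal{K}}
\def\GL{\operatorname{GL}}
\def\Leb{\operatorname{Leb}}
\def\dist{\operatorname{dist}}
\def\diam{\operatorname{diam}}
\def\eps{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title{Pisot monoids that cover the positive cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In every dimension we find finitely many non-negative unimodular matrices whose
cones cover the positive cone and whose primitive products are all Pisot. From
them we build a Markovian continued fraction algorithm, with finitely many
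branches and non-negative matrices, that converges strongly at every vector with
rationally independent coordinates. Its second Lyapunov exponent is negative, and
its approximation exponent can be taken as close as we wish to Dirichlet's bound.
\end{abstract}

\section{Introduction}
A square matrix with non-negative integer entries is \emph{primitive} if one of
its powers is positive. It is \emph{Pisot} if its spectral radius is a simple
eigenvalue and the remaining eigenvalues lie in the open unit disc. Avila and
Delecroix~\cite{AD} showed that primitive products of the $d\times d$ fully
subtractive (or Arnoux--Rauzy) matrices are Pisot for every $d$, extending the
case $d=3$ of~\cite{AI}. They also gave a new proof of the same property for the
$3\times3$ Brun matrices. The first family exists in all dimensions, but for
$d\ge3$ the vectors it can expand form a null set. The second expands every
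vector of its domain, but is limited to $d=3$. We prove that the two advantages
can be combined.

\begin{theorem}\label{thm:monoid}
For every $d\ge2$ there are a finite set $\cA$ of non-negative matrices in
$\GL(d,\ZZ)$ and a constant $C$ with
\[
\bigcup_{A\in\cA}A\,\RR^d_+=\RR^d_+
\]
and with the following property. Let $W$ be any product of elements of $\cA$, and
let $N$ be the number of factors whose last row is not $(0,\ldots,0,1)$. Then $W$
is primitive if and only if $N\ge1$, and in that case $W$ is Pisot. Moreover, for
every non-zero $x\in W\RR^d_+$, all columns of $W$ are within distance $C2^{-N}$
of the line $\RR x$.
\end{theorem}

Besides the families of~\cite{AD}, the Pisot property is known for the
$3\times3$ Selmer matrices~\cite{BST}. We know of no earlier family with this
property whose domain has positive measure in arbitrary dimension.

\medskip

Our second result is about continued fractions. Write $|\cdot|$ for the $\ell^1$
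norm and for its operator norm, and let $\Delta=\{x\in\RR^d_+:|x|=1\}$.
Non-negative invertible matrices act projectively on $\Delta$. A \emph{positive
algorithm} consists of a finite partition of $\Delta$ into pieces $P_i$, each a
finite Boolean combination of rational half-spaces, and of non-negative matrices
$A^{(i)}\in\GL(d,\ZZ)$ with $P_i\subset A^{(i)}\Delta$. It defines a map
$g:\Delta\to\Delta$, which acts on $P_i$ by $(A^{(i)})^{-1}$, and a cocycle
$A_n(x)=A^{(i_0)}\cdots A^{(i_{n-1})}$, where $g^jx\in P_{i_j}$. It
\emph{converges strongly} at $x$ if the distances from the columns of $A_n(x)$ to
$\RR x$ tend to zero.

\begin{theorem}\label{thm:algo}
For every $d\ge3$ and $\eta>0$ there is a positive algorithm $g$ on $\Delta$ with
the following properties.
\begin{enumerate}
\item Every primitive product of the matrices $A^{(i)}$ is Pisot.
\item The map $g$ has a finite Markov partition into convex polytopes.
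\item The columns of $A_n(x)$ stay at bounded distance from $\RR x$, uniformly in
$n$ and $x$. If the coordinates of $x$ are linearly independent over $\QQ$, the
algorithm converges strongly at $x$. Otherwise the last row of $A_n(x)^{-1}$ is
an integer relation for $x$, for all large $n$.
\item The map $g$ has an ergodic invariant probability measure equivalent to
Lebesgue measure. Its Lyapunov exponents satisfy
\[
\gamma_1>0>\gamma_2\qquad\text{and}\qquad
-\frac{\gamma_2}{\gamma_1}>\frac1{d-1}-\eta .
\]
For almost every $x$ and all large $n$, the columns of $A_n(x)$ are within
distance $|A_n(x)|^{-1/(d-1)+\eta}$ of $\RR x$.
\end{enumerate}
\end{theorem}

The constant $1/(d-1)$ cannot be increased: the exponents add up to zero, so
$\gamma_1+(d-1)\gamma_2\ge0$. In the language of Lagarias~\cite{Lag93}, the
approximation exponent $1-\gamma_2/\gamma_1$ approaches Dirichlet's bound
$1+1/(d-1)$.

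For the classical algorithms, $\gamma_2<0$ has been proved in low dimension only.
The $4\times4$ cases of Brun and Selmer are treated in~\cite{Har,HK} and
in~\cite{BST}. The experiments of Berth\'e, Steiner and Thuswaldner~\cite{BST}
indicate that $\gamma_2$ is positive for Selmer at $d=5$, and for Brun and
Jacobi--Perron at $d=11$. These authors point out that they know no algorithm of
this kind that acts on a set of positive measure and is strongly convergent in
all dimensions. The problem is recalled by Ito, Langeveld and
Thuswaldner~\cite{ILT}, and Theorem~\ref{thm:algo} solves it. The algorithms of
Ferguson and Forcade~\cite{FF} and of Lagarias~\cite{Lag94} are strongly
convergent in all dimensions, but they use matrices with negative entries and are
not iterations of a map of the simplex.

\medskip

As in~\cite{AD}, we bound the action of transposed matrices on the hyperplane
$x^\perp$. The new ingredient is a norm with rapidly increasing weights. Near
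any direction one can choose a lattice basis whose approximation errors are
triangular, and the weights turn triangularity into contraction. Near the
boundary of $\Delta$ only the first few coordinates are contracted, and we
control the rest by induction on their number.

The method has two limitations. The set $\cA$ is obtained by compactness, and we
give no bound on its size. Also, the cones $A\RR^d_+$ are allowed to overlap, as
in the general setting of~\cite{AD}. The overlaps can be removed with countably
many generators (see the end of Section~\ref{sec:lyap}). We do not know whether
this is possible with finitely many in every dimension.

\section{Admissible matrices and their domains}\label{sec:adm}
Define constants by
\[
C_1=1,\qquad D_s=5C_{s-1},\qquad C_s=(1+2D_s)e^{12D_s}\qquad(2\le s\le d).
\]
Fix an integer $K\ge\max(2d,28D_d)$, and put $\eps=4/K$ and $q_t=K^{t-1}$. Thus
$7D_s\eps\le1$ for all $s$. We use the pair of dual norms
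\[
\|y\|=\max_t\frac{|y_t|}{q_t},\qquad \|w\|'=\sum_tq_t|w_t| .
\]
We identify $\RR^s$ with the span of the first $s$ vectors of the canonical basis
$e_1,\ldots,e_d$. Inequalities between vectors hold coordinatewise.

\begin{definition}
Let $A\in\GL(d,\ZZ)$ be non-negative, with columns $b=a_1,a_2,\ldots,a_d$. We
call $A$ \emph{admissible of level $s$}, where $1\le s\le d$, if
\begin{enumerate}
\item[(A1)] $a_1,\ldots,a_s\in\RR^s$, and $a_t=e_t+q_tb$ for $t>s$;
\item[(A2)] for $t\le s$ one can write $a_t=\lambda_tb+w_t$ with
$1\le\lambda_t\le q_t$ and $\|w_t\|'\le\eps\lambda_t$;
\item[(A3)] $b_s\ge1$, and for $2\le t\le s$ one has $a_t\ge b/2$ and
$(a_t)_s\ge2$.
\end{enumerate}
\end{definition}

Note that $\lambda_1=1$ and $w_1=0$. The level is $d$ exactly when the last row
is not $(0,\ldots,0,1)$. There is only one matrix of level $1$. We call it $L$;
its first column is $e_1$, and
\[
L\RR^d_+=\{x\in\RR^d_+:x_1\ge q_2x_2+\cdots+q_dx_d\}.
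\]
For $d=3$, here are examples of levels $1$, $2$ and $3$:
\[
\begin{pmatrix}1&K&K^2\\0&1&0\\0&0&1\end{pmatrix},\qquad
\begin{pmatrix}0&1&0\\1&K&K^2\\0&0&1\end{pmatrix},\qquad
\begin{pmatrix}1&K\pm1&K^2\\1&K&K^2\pm1\\1&K&K^2\end{pmatrix}.
\]
The four cones given by the last formula cover a neighbourhood of $(1,1,1)$. To
do the same near an arbitrary vector we need an approximation lemma. Its proof,
by projection along a lattice vector, is in the spirit of~\cite{FF}.

\begin{lemma}\label{lem:basis}
Let $\Gamma$ be a lattice in a normed space $F$ of dimension $k\ge1$, and let
$\xi\in F$ lie in no proper rational subspace. For every $\delta>0$ there is a
basis $a_i=t_i\xi+r_i$ of $\Gamma$ whose open cone contains $\xi$, with
$\|r_i\|<\delta$ and $0<t_i\le(2+\delta)t_j$ for all $i,j$. If $k\ge2$, then
$\min_it_i\to\infty$ as $\delta\to0$.
\end{lemma}

\begin{proof}
The last assertion holds because $\RR\xi$ contains no non-zero lattice point when
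$k\ge2$. The case $k=1$ is clear. For $k=2$ take $v_{n+1}$ and $v_{n+1}+v_n$ with
$n$ large, where the $v_n$ are the vectors of convergents of the ordinary
continued fraction of the slope of $\xi$.

Let $k\ge3$. By Dirichlet's theorem there is a primitive $u=\beta\xi+r\in\Gamma$
with $\|r\|<\delta/2$. Write $F=\RR\xi\oplus\RR u\oplus F'$ and apply the
induction hypothesis in $F/\RR u$, with a small parameter $\delta'$. The basis
obtained lifts to lattice vectors
\[
v_i=t_i\xi+c_iu+r_i,\qquad -1<c_i\le0,\quad r_i\in F',\quad\|r_i\|<\delta'
\qquad(1\le i<k).
\]
We have $\xi=\sum x_iv_i+x_0u$ with all $x_i>0$ for $i\ge1$. Comparing components
along $u$ gives $x_0=-\sum x_ic_i\in[0,\sum x_i)$. Choose $j$ with
$x_1+\cdots+x_{j-1}\le x_0<x_1+\cdots+x_j$. Then $\xi$ is a non-negative
combination of the basis
\[
v_1+u,\ \ldots,\ v_j+u,\ v_j,\ \ldots,\ v_{k-1},
\]
and no coefficient vanishes, by the assumption on $\xi$. Each of these vectors
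has the form $(t_i+c\beta)\xi+cr+r_i$ with $|c|\le1$. Since $t_i\to\infty$ as
$\delta'\to0$, the basis has the required properties for small $\delta'$.
\end{proof}

\begin{lemma}\label{lem:cover}
The cones of finitely many admissible matrices cover $\RR^d_+$.
\end{lemma}

\begin{proof}
By compactness it suffices to cover a neighbourhood in $\RR^d_+$ of a given
$\xi\in\Delta$ by finitely many such cones. Let $S$ be the support of $\xi$ and
$s=\max S$. If $s=1$ the cone of $L$ suffices, so let $s\ge2$. Let $F$ be the
smallest rational subspace containing $\xi$, and $k=\dim F$. Vectors of $F$ are
supported on $S$.

\emph{The first $k$ columns.} If $k=1$, let $b=a_1$ be the primitive integer
vector on the ray of $\xi$. If $k\ge2$, apply Lemma~\ref{lem:basis} to
$F\cap\ZZ^d$ with a small $\delta$, and number the basis so that $t_1$ is
smallest. Put $b=a_1$, $\lambda_i=t_i/t_1\in[1,3]$ and $w_i=r_i-\lambda_ir_1$. The
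coordinates of $b$ in $S$ tend to infinity as $\delta\to0$. So in both cases we
may assume that (A2) and (A3) hold for $t\le k$, that $b_j\ge1$ for $j\in S$, and
that $\sum_{i\le k}\|w_i\|'\le1/K$.

\emph{A triangular complement.} Let $V_j=F+\RR^j$. Then $V_0=F$, and
$V_{s-1}=\RR^s$ because $\xi_s\ne0$. List the indices $j\le s-1$ with
$V_j\ne V_{j-1}$ as $j_{k+1}<\cdots<j_s$. Then $j_t\le t-1$. For $j=j_t$ we
choose a generator $u_t$ of the cyclic group
$(V_j\cap\ZZ^d)/(V_{j-1}\cap\ZZ^d)$, and a vector $v_t\in u_t+F$, as follows.

If $j\notin S$, the $j$-th coordinate vanishes on $V_{j-1}$, and we take
$u_t=v_t=e_j$. If $j\in S$, start from any generator. Modulo $V_{j-1}$, the
vector $e_j$ is a non-zero integer multiple of it. So the generator is congruent
modulo $F$ to $v_t=\sum_{i\le j}c_ie_i$ with $|c_j|\le1$. Subtracting integer
multiples of $e_1,\ldots,e_{j-1}$, we arrange that $0\le c_i<1$ for $i<j$. For
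$i\notin S$ the number $c_i$ is a coordinate of $u_t$, hence an integer, hence
zero. Thus $u_t$ and $v_t$ are supported on $S$. In both cases $v_t$ has entries
in $[-1,1]$ and
\[
\|v_t\|'\le q_1+\cdots+q_{t-1}\le2q_t/K .
\]
Put $u_t=e_t$ for $t>s$. Then $a_1,\ldots,a_k,u_{k+1},\ldots,u_d$ is a basis of
$\ZZ^d$.

\emph{The remaining columns.} For $k<t\le s$ choose a sign, which is arbitrary if
$j_t\in S$ and is $+$ otherwise. The elements of $\pm u_t+(F\cap\ZZ^d)$ are the
vectors
\[
a_t=\pm v_t+\sum_{i\le k}\theta_ia_i
\]
in which each $\theta_i$ lies in a prescribed class modulo $1$. Take
$\theta_i\in[0,1)$ for $i\ge2$, and take $\theta_1$ so that
$\lambda_t=\sum_{i\le k}\theta_i\lambda_i$ belongs to $(q_t-1,q_t]$. Then
$a_t=\lambda_tb+w_t$, where $w_t=\pm v_t+\sum_{2\le i\le k}\theta_iw_i$, and
\[
\|w_t\|'\le(2q_t+1)/K\le\eps\lambda_t .
\]
The entries of $w_t$ are at least $-2$ on $S$ and non-negative outside $S$. Hence
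$a_t\ge(\lambda_t-2)b\ge2b$. Finally put $a_t=e_t+q_tb$ for $t>s$. For each
choice of signs we have obtained an admissible matrix of level $s$.

Let $x\in\RR^d_+$. Its coordinate along a basis vector $u_t=e_j$ with $j\notin S$
is $x_j\ge0$, since the other basis vectors have $j$-th entry zero. The signs of
the other $u_t$ are free. So for some choice of signs the coordinates of $x$
along $a_{k+1},\ldots,a_d$ are non-negative. For every choice of signs, the
coordinates along $a_1,\ldots,a_k$ are positive at $\xi$, and therefore near
$\xi$.
\end{proof}

\section{Strategy}
We denote by $W^*$ the transpose of $W$. Following~\cite{AD}, for $x\ne0$ we set
\[
\|W^*\|_x=\sup\{\|W^*y\|:\ \langle x,y\rangle=0,\ \|y\|\le1\}.
\]
If $y\perp x$ then $V^*y\perp V^{-1}x$. Hence
\begin{equation}\label{eq:submult}
\|(VW)^*\|_x\le\|V^*\|_x\,\|W^*\|_{V^{-1}x}.
\end{equation}
By duality, with distances measured in $\|\cdot\|'$,
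\begin{equation}\label{eq:dual}
\|W^*\|_x=\max_t\ q_t^{-1}\dist(We_t,\RR x).
\end{equation}
In particular $\|W^*\|_x$ is continuous in $x$. The next lemma reduces the Pisot
property to an estimate on this semi-norm.

\begin{lemma}\label{lem:strategy}
Let $W\in\GL(d,\ZZ)$ be non-negative. Suppose that $\|(W^n)^*\|_x\le C2^{-n}$ for
all $n\ge1$ and all $x\in W^n\Delta$. Then $W$ is Pisot and primitive.
\end{lemma}

\begin{proof}
Let $x\in\Delta$ be an eigenvector for the spectral radius $\lambda$. It belongs
to every $W^n\Delta$. The other $d-1$ eigenvalues are those of $W^*$ on
$x^\perp$, so they have modulus at most $1/2$. Since $|\det W|=1$ we get
$\lambda>1$, and $W$ is Pisot. A non-constant monic integer factor of the
characteristic polynomial has a non-zero integer constant term, so it must vanish
at $\lambda$. The characteristic polynomial is therefore irreducible, and so is
the non-negative matrix $W$. An irreducible matrix with only one eigenvalue of
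maximal modulus is primitive.
\end{proof}

A single admissible matrix may have semi-norm greater than $1$, so we cannot
simply multiply one-step bounds as in~\cite{AD}. Instead we show that products of
matrices of level less than $d$ expand by a factor that does not depend on $K$,
while a matrix of level $d$ contracts by a factor of order $1/K$.

\section{Pisot property for admissible matrices}\label{sec:pisot}
Consider a pair $(x,y)$ with $x>0$ and $y\perp x$. Put $z_t=y_t/q_t$ and, for
$1\le s\le d$,
\[
m_s=\sum_{t>s}q_tx_t,\qquad \zeta_s=\frac1{m_s}\sum_{t>s}q_tx_tz_t,\qquad
E_s=\max_{t\le s}|z_t|,\qquad R_s=|\zeta_s|,\qquad
\rho_s=\min\Big(1,\frac{m_s}{x_s}\Big),
\]
with $m_d=\zeta_d=0$. Thus $E_d=\|y\|$. If $W$ is a product of admissible
matrices and $x=Wx'$ with $x'>0$, we say that $W$ takes $(x,y)$ to $(x',y')$,
where $y'=W^*y$. The vectors are not normalised, and primes mark the quantities
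attached to $(x',y')$.

\begin{lemma}\label{lem:step}
Let an admissible matrix of level $s$ take $(x,y)$ to $(x',y')$.
\begin{enumerate}
\item[(a)] For $t>s$ we have $x'_t=x_t$, and $z'_t-z_t$ does not depend on $t$.
\item[(b)] We have $E'_s\le2\eps E_s+\rho'_sR_s$ and $R'_s\le R_s+\eps E_s$. If
$s=1$, then $E'_1=E_1$ and $R'_1\le R_1$.
\item[(c)] If $s\ge2$, then $x_s\ge m_s$ and $x_s\ge2x'_s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\sigma=\langle y,b\rangle$. By (A1), $x'_t=x_t$ and $z'_t=z_t+\sigma$ for
$t>s$, which is (a). For $t\le s$ we have
$y'_t=\lambda_t\sigma+\langle y,w_t\rangle$, and
$|\langle y,w_t\rangle|\le\eps\lambda_tE_s$ because $w_t\in\RR^s$. Put
$\Lambda=\sum_{t\le s}\lambda_tx'_t\ge x'_s$. The relation
$\langle x',y'\rangle=0$ reads
\[
(\Lambda+m_s)\sigma+m_s\zeta_s+\sum_{t\le s}x'_t\langle y,w_t\rangle=0 .
\]
Therefore
\[
\sigma=-\omega\zeta_s+e,\qquad
0\le\omega=\frac{m_s}{\Lambda+m_s}\le\rho'_s,\qquad |e|\le\eps E_s .
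\]
If $s<d$ this gives $\zeta'_s=(1-\omega)\zeta_s+e$. Since $\lambda_t\le q_t$, we
also have $E'_s\le|\sigma|+\eps E_s$. The two inequalities of (b) follow. If
$s=1$, then $e=0$ and $y'_1=y_1$. Part (c) follows from
$x_s=\sum_t(a_t)_sx'_t$ together with (A1) and (A3).
\end{proof}

\begin{lemma}\label{lem:contraction}
Let $W$ be a product of admissible matrices, $N$ of which have level $d$. Then
\[
\|W^*\|_x\le D_d\,2^{-N}\qquad\text{for all }x\in W\Delta .
\]
\end{lemma}

\begin{proof}
We show by induction on $s$ that every product of matrices of level at most $s$
satisfies
\begin{equation}\label{eq:ind}
E'_s+R'_s\le C_s(E_s+R_s).
\end{equation}
The case $s=1$ is part of Lemma~\ref{lem:step}(b). Let $s\ge2$, and drop the
index $s$ from $E,R,\rho,m,D$.

First let $V$ be a product, possibly empty, of matrices of level less than $s$.
It fixes $x_s,\ldots,x_d$, and hence $\rho$. It adds the same number
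$\tau=\zeta'_{s-1}-\zeta_{s-1}$ to each of $z_s,\ldots,z_d$. From
\[
\zeta_{s-1}=\frac{q_sx_sz_s+m\zeta_s}{q_sx_s+m}
\]
we get $R_{s-1}\le E+\rho R$, and so $E_{s-1}+R_{s-1}\le2(E+\rho R)$. The
induction hypothesis gives $E'_{s-1}\le2C_{s-1}(E+\rho R)$ and
$|\tau|\le4C_{s-1}(E+\rho R)$. Hence
\begin{equation}\label{eq:V}
E'\le D(E+\rho R),\qquad R'\le R+D(E+\rho R).
\end{equation}

Next consider a block $AV$, where $A$ has level $s$ and $V$ is as above. The
value $\rho'$ at the end of the block is already reached after $A$. By
Lemma~\ref{lem:step}(b), the quantity $E+\rho R$ computed after $A$ is at most
$3\eps E+2\rho'R$. With~\eqref{eq:V} we obtain, for the whole block,
\begin{equation}\label{eq:block}
E'\le3D\eps E+2D\rho'R,\qquad R'\le R+(3D+1)\eps E+2D\rho'R .
\end{equation}
Since $7D\eps\le1$, it follows that $E'+R'\le(1+4D\rho')(E+R)$.

Any product of matrices of level at most $s$ is a word $V$ followed by some
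number $n$ of blocks. Along it $m$ is constant. By Lemma~\ref{lem:step}(c), the
ratio $m/x_s$ at least doubles in each block, and it is at most $1$ at the start
of each block. So the values of $\rho'$ at the ends of the first $n-1$ blocks
have sum at most $2$, and the last value is at most $1$. Altogether $E+R$ is
multiplied by at most $(1+2D)e^{12D}$. This proves~\eqref{eq:ind}.

Now take $s=d$, so that $R=0$ and $E=\|y\|$. By~\eqref{eq:V} the initial word
multiplies $\|y\|$ by at most $D_d$. By~\eqref{eq:block} each of the $N$ blocks
multiplies it by at most $3D_d\eps\le1/2$. This proves the lemma when
$W^{-1}x>0$, and the general case follows by continuity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:monoid}]
Take for $\cA$ the set given by Lemma~\ref{lem:cover}. If $N=0$, the last row of
every power of $W$ is $(0,\ldots,0,1)$, so $W$ is not primitive. If $N\ge1$,
Lemmas~\ref{lem:contraction} and~\ref{lem:strategy} show that $W$ is primitive
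and Pisot. The bound on the columns is Lemma~\ref{lem:contraction} combined
with~\eqref{eq:dual}.
\end{proof}

This argument applies to all products of admissible matrices, whether or not the
factors lie in $\cA$.

\section{Continued fractions from admissible matrices}\label{sec:cf}
From now on $C$ denotes constants that depend only on $d$, and $\Leb$ is
normalised Lebesgue measure on $\Delta$. Call a positive algorithm
\emph{admissible} if each $A^{(i)}$ is a non-empty product of admissible
matrices. Its \emph{walls} are finitely many non-zero integer vectors $\ell$ such
that the signs of the $\langle\ell,x\rangle$ determine the piece containing $x$.
A \emph{cylinder} of rank $n$ is a set on which $i_0,\ldots,i_{n-1}$ are
prescribed.

\begin{lemma}\label{lem:markov}
Every admissible algorithm $g$ has properties 1, 2 and 3 of
Theorem~\ref{thm:algo}. For every cylinder $Z$ of rank $n$, the set $g^nZ$ is, up
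to a null set, a union of elements of the Markov partition.
\end{lemma}

\begin{proof}
Property 1 was proved in Section~\ref{sec:pisot}.

Consider the vectors $W^*\ell$, where $\ell$ is a wall and $W$ is a product,
possibly empty, of the $A^{(i)}$. Let $\cH$ be the set of those that are
orthogonal to some $x'\in\Delta$; the others define linear forms of constant sign
on $\Delta$. If $W^*\ell\perp x'$ then $\ell\perp Wx'$, so
$\|W^*\ell\|\le D_d\|\ell\|$ by Lemma~\ref{lem:contraction}. As these vectors are
integral, $\cH$ is finite. The hyperplanes orthogonal to its elements cut
$\Delta$ into finitely many convex \emph{chambers}. Each chamber $X$ lies in one
piece $P_i$. Its image $\{x'\in\Delta:A^{(i)}x'\in X\}$ is defined by sign
conditions on forms $W^*\ell$, so it is a union of chambers up to a null set.
This is property 2. The same reasoning applies to
\begin{equation}\label{eq:image}
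g^nZ=\{x'\in\Delta:\ A^{(i_j)}\cdots A^{(i_{n-1})}x'\in P_{i_j}
\text{ for }0\le j<n\}.
\end{equation}

The uniform bound in property 3 is Lemma~\ref{lem:contraction}. If the expansion
of $x$ contains infinitely many factors of level $d$, the same lemma gives strong
convergence. In that case $x$ satisfies no integer relation $\ell\ne0$, since the
non-zero integer vectors $A_n(x)^*\ell$ would tend to zero. Otherwise the last
coordinate of $A_n(x)^{-1}x\ge0$ is eventually equal to a constant $c$. By (A1),
each further factor lowers the $\ell^1$ norm of this vector by at least $c$.
Hence $c=0$.
\end{proof}

To obtain an invariant measure we need to control distortion. Put
$\Delta_0=\Delta\setminus L\Delta$. Recall that the action of $W$ on $\Delta$ has
Jacobian $|Wx|^{-d}$ at $x$, and that $\Leb(W\Delta)=\prod_t|We_t|^{-1}$
(see~\cite{Sch}).

\begin{lemma}\label{lem:distortion}
There is $c_0>0$, depending only on $d$, such that every product $W$ of
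admissible matrices satisfies
\[
\diam W\Delta\le C/|W|\qquad\text{and}\qquad
c_0|W|\le|Wx|\le|W|\quad\text{for }x\in\Delta_0 .
\]
\end{lemma}

\begin{proof}
The first bound holds because the longest column of $W$ is within distance $C$ of
$\RR x$ for every $x\in W\Delta$.

Let $h_t=|We_t|$, $M=\max_th_t/q_t$ and $u=\min_{t\ge2}h_t$. We claim that
$M\le4u$. This is true for the identity. Multiply $W$ on the right by a matrix of
level $s$, so that $h'_t=\langle h,a_t\rangle$, and put
$\beta=\langle h,b\rangle$. By (A1) and (A2), $M'\le M+\beta\le4u+\beta$. If
$s=1$ then $u'\ge u+\beta$, and so $M'\le4u'$. If $s\ge2$ then $\beta\ge u$, and
(A1) and (A3) give $u'\ge\max(2u,\beta/2)$. Again $M'\le4u'$, which proves the
claim.

For $x\in\Delta_0$ we have $x_2+\cdots+x_d\ge1/(1+q_d)$. Hence
$|Wx|\ge u/(1+q_d)$, while $|W|\le q_dM\le4q_du$.
\end{proof}

We now fix an admissible algorithm $f$, which depends only on $d$. Order the set
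$\cA\cup\{L\}$ with $L$ first, and assign to each $x\in\Delta$ the first matrix
$A$ such that $x\in A\Delta$. The piece of $L$ is the whole of $L\Delta$.

\section{Lyapunov exponents}\label{sec:lyap}
In this section $d\ge3$, and we prove Theorem~\ref{thm:algo}. The algorithm $g$
will use matrices of nearly optimal quality on most of $\Delta_0$, and an iterate
of $f$ on the remainder. We write $C_\delta$ for constants that depend only on
$d$ and $\delta$.

\begin{lemma}\label{lem:good}
Let $0<\delta<1$. For all large $Q$ there is a finite set $\cG$ of admissible
matrices of level $d$ such that, with $r=Q^{-d/(d-1)}$:
\begin{enumerate}
\item[(a)] the simplices $G\Delta$, $G\in\cG$, lie in $\Delta_0$, have disjoint
interiors, and cover $\Delta_0$ except for a set of measure at most $\delta$;
\item[(b)] the columns of each $G$ have norms in $[Q/C_\delta,C_\delta Q]$, and
the ratio of any two of these norms is at most $2d$;
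\item[(c)] $\diam G\Delta\le Cr$, and $\|G^*\|_x\le C_\delta Q^{-1/(d-1)}$ for
$x\in G\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a small $\kappa>0$. Let $\Gamma$ be a lattice in $\RR^{d-1}\times\RR$, and
call the last coordinate the height. Say that a basis $(p_t,h_t)_{t\le d}$ is
\emph{balanced} if $0<h_t<2d\,h_{t'}$ for all $t,t'$ and all the points $p_t/h_t$
lie in the open cube $(0,1)^{d-1}$. These points span the \emph{simplex} of the
basis. We claim that there are finitely many balanced bases whose simplices have
disjoint interiors and total volume greater than $1-\kappa$.

Choose a $\Gamma$-rational polyhedral cone whose section at height $1$ lies in
the open cube and has volume greater than $1-\kappa/2$. Every rational polyhedral
cone can be subdivided into finitely many cones spanned by lattice
bases~\cite[\S2.6]{Ful}. Let $v_1,\ldots,v_d$ be one of these bases, with $v_d$
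of maximal height. Cut the orthant $v_d+\sum_{i<d}\RR_+v_i$ into unit cubes, and
cut each cube into its $(d-1)!$ standard simplices. The vertices of each simplex
form a basis of $\Gamma$, and their heights differ by a factor of at most $d$.
The cones over these simplices fill the cone of $v_1,\ldots,v_d$ except for one
facet. A large finite subfamily proves the claim.

The properties in the claim persist when a linear map close to the identity is
applied to $\Gamma$ and to the bases. By Mahler's theorem, the set $\cK$ of
lattices of covolume $1$ with no non-zero vector of sup norm less than $\kappa$
is compact. So for $\Gamma\in\cK$ all heights can be taken in a compact
subinterval of $(0,\infty)$ that depends only on $d$ and $\kappa$.

Use $x_1,\ldots,x_{d-1}$ as coordinates on $\Delta$, and consider the cubes
$c+[0,r]^{d-1}$ with $c\in r\ZZ^{d-1}$ that are contained in
$\Delta_0\cap\{\min_{i\le d}x_i\ge\kappa\}$. Write $n(a)=a_1+\cdots+a_d$, and let
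$\Gamma_c$ be the image of $\ZZ^d$ under
\[
a\longmapsto\left(\Big(\frac{a_i-c_in(a)}{Qr}\Big)_{i<d},\ \frac{n(a)}Q\right).
\]
This lattice has covolume $1$. Suppose that $\Gamma_c\notin\cK$. Since $Qr\le1$,
there is an integer $1\le n<\kappa Q$ such that, throughout the cube, every
$nx_i$ with $i<d$ is within $2\kappa Qr$ of an integer. The total volume of such
cubes is at most $\kappa Q(4\kappa Qr)^{d-1}=4^{d-1}\kappa^d$. Discard them.

For each remaining cube, pull the balanced bases of $\Gamma_c$ back to $\ZZ^d$,
and let $\cG$ consist of the resulting matrices, with a shortest column placed
first. Their simplices lie in the corresponding cubes. This gives (a) if $\kappa$
is small in terms of $\delta$ and $Q$ is large. It also gives (b) and,
by~\eqref{eq:dual}, (c). Finally put $\lambda_t=|a_t|/|a_1|\in[1,2d]$. Then
$\|a_t-\lambda_ta_1\|'\le C_\delta Qr$, which tends to zero, while all entries are
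at least $Q/C_\delta$. So the matrices are admissible of level $d$ for large $Q$.
\end{proof}

\paragraph{The algorithm.}
We shall choose $\delta$ small, and then $Q$ large. Let $B$ be the complement in
$\Delta_0$ of the interiors of the simplices $G\Delta$. Run $f$ until the norm of
its cocycle is at least $Q^2$ for the first time. This takes a bounded number of
steps, because each factor increases the sum of the entries. We get a finite
partition of $\Delta_0$ into $f$-cylinders $Z$, with matrices $W_Z$ such that
$Q^2\le|W_Z|\le CQ^2$. Define $g$ by using the matrix
\[
L\ \text{ on }L\Delta,\qquad G\ \text{ on the interior of }G\Delta,\qquad
W_Z\ \text{ on }Z\cap B .
\]
This algorithm is admissible, so by Lemma~\ref{lem:markov} only property 4
remains to be proved. As walls we can take the wall of $L\Delta$, the rows of the
$G^{-1}$, and the vectors $(W^{-1})^*\ell$, where $\ell$ is a wall of $f$ and $W$
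is a product in $\cA\cup\{L\}$ with $|W|<Q^2$. By Cramer's rule they have norm at
most $Q^{2d}$ for large $Q$.

Let $\hat g$ be the first return map of $g$ to $\Delta_0$. It is defined almost
everywhere, because $e_1$ is the only point that stays in $L\Delta$ forever. A
return uses a matrix $XL^n$ with $n\ge0$. We call the pair $(X,n)$ \emph{good} if
$X\in\cG$ and \emph{bad} if $X$ is one of the $W_Z$. Pairs that occur only on a
null set are ignored. Let $(X_j,n_j)$ be the pair used by $x$ at its $j$-th
return.

\begin{lemma}\label{lem:freq}
There is $\theta=\theta(d,\delta)$, tending to $0$ with $\delta$, such that for
all large $Q$ and almost every $x\in\Delta_0$ the bad pairs have upper frequency
at most $\theta$, and
\[
\limsup_{N\to\infty}\frac1N\sum_{j\le N}\log(1+n_j)\le C+3d^2\theta\log Q .
\]
\end{lemma}

\begin{proof}
We first establish three estimates:
\begin{equation}\label{eq:sums}
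\sum_{\rm good}\frac{1+n}{|XL^n|^d}\le C,\qquad
\sum_{\rm bad}\frac{1+n}{|XL^n|^d}\le CQ^{3d^2},\qquad
\sum_{\rm bad}\frac1{|XL^n|^d}\le C\delta .
\end{equation}
For $G\in\cG$ we have $|GL^n|\ge(1+n)|G|/(2d)$, and
$\sum_G|G|^{-d}\le\sum_G\Leb(G\Delta)\le1$. Since $\sum(1+n)^{1-d}$ converges,
the first estimate follows. The second holds because $|XL^n|\ge1+n$ and there are
at most $(CQ^2+1)^{d^2}\le Q^{3d^2}$ possible matrices $X$.

For the third, attach to each bad pair a cylinder $Z$ that meets $B$, such that
$W_Z=X$ and $Z\cap XL^n\Delta_0$ has positive measure. These intersections are
disjoint for distinct pairs. By Lemma~\ref{lem:markov} applied to $f$, the image
of $Z\cap XL^n\Delta_0$ under $(XL^n)^{-1}$ contains a chamber of $f$ up to a
null set. Therefore
\[
|XL^n|^{-d}\le C\Leb(Z\cap XL^n\Delta_0).
\]
It remains to bound the measure of the union of the cylinders $Z$ that meet $B$.
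Each has diameter at most $CQ^{-2}$, by Lemma~\ref{lem:distortion}. So their
union is contained in the union of $B$ and the $CQ^{-2}$-neighbourhoods of the
boundaries of the $G\Delta$. There are at most $C_\delta Q^d=C_\delta r^{1-d}$
such simplices, each of diameter at most $Cr$, and $r\ge Q^{-3/2}$. The measure
is thus at most $\delta+C_\delta Q^{-2}/r\le2\delta$ for large $Q$. This
proves~\eqref{eq:sums}.

By Lemma~\ref{lem:distortion} and the chain rule, the set of points with
prescribed first $N$ pairs has measure at most
$\prod_{j\le N}(c_0|X_jL^{n_j}|)^{-d}$. So for any positive function $\psi$ on
pairs,
\[
\int_{\Delta_0}\prod_{j\le N}\psi(X_j,n_j)\,d\Leb\le S_\psi^N,\qquad
S_\psi=\sum_{(X,n)}\frac{\psi(X,n)}{(c_0|XL^n|)^d}.
\]
Markov's inequality and the Borel--Cantelli lemma then give
$\limsup\frac1N\sum_{j\le N}\log\psi(X_j,n_j)\le\log S_\psi$ almost everywhere.
Take $\psi=1$ on good pairs and $\psi=1/\delta$ on bad pairs. Then $S_\psi\le C$,
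which gives the first assertion with $\theta=\log C/\log(1/\delta)$. For the
second, take $\psi=1+n$ on good pairs and $\psi=(1+n)Q^{-3d^2}$ on bad pairs;
again $S_\psi\le C$.
\end{proof}

From now on $\delta$ is small enough that $\theta<1/J$, where $J=2d^2$. The
construction of the invariant measure follows R\'enyi's classical
argument~\cite{Ren}, in its version for maps with finitely many cylinder
images~\cite{IY}.

\begin{lemma}\label{lem:measure}
For large $Q$, the map $g$ has an ergodic invariant probability measure
equivalent to $\Leb$.
\end{lemma}

\begin{proof}
We first show that a non-empty $g$-cylinder that ends with the steps of $J$
consecutive good pairs is \emph{full}: its image is $\Delta$ up to a null set.
Let $U$ be the product of the matrices of these pairs. In~\eqref{eq:image}, the
conditions coming from these last steps hold almost everywhere, because the
pieces of $G$ and $L$ are whole simplices. Each earlier condition concerns signs
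of forms $(VU)^*\ell$, where $\ell$ is a wall and $V$ is a product of admissible
matrices. If such a form vanished somewhere on $\Delta$,
then~\eqref{eq:submult} and Lemmas~\ref{lem:contraction} and~\ref{lem:good} would
give
\[
q_d^{-1}\le\|(VU)^*\ell\|\le D_d\,Q^{2d}\big(C_\delta Q^{-1/(d-1)}\big)^J .
\]
This is false for large $Q$. So the signs are constant on $\Delta$. As the
cylinder is non-empty, the earlier conditions hold everywhere.

Since $\theta<1/J$, almost every point has infinitely many runs of $J$ good
pairs. It therefore lies in $\hat g$-cylinders of arbitrarily large rank that are
mapped onto $\Delta_0$ up to a null set. Here a $\hat g$-cylinder of rank $N$ is
obtained by prescribing the pieces of $g$ visited before the $N$-th return, and
the time of that return.

By Lemma~\ref{lem:markov}, the image of every $\hat g$-cylinder of positive
measure contains a chamber of $g$ up to a null set. By
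Lemma~\ref{lem:distortion}, the Jacobians of the inverse branches of $\hat g^N$
vary by a factor of at most $c_0^{-d}$. Summing over cylinders gives
$\Leb(\hat g^{-N}Y)\le C'\Leb(Y)$ for all measurable $Y\subset\Delta_0$, where
$C'$ depends on $g$ but not on $N$. A weak limit of Ces\`aro averages of the
densities of $\hat g^N_*\Leb$ now yields a $\hat g$-invariant probability measure
$\nu$ with bounded density.

Suppose that $\Leb(Y)>0$ and that $Y\subset\hat g^{-1}Y$ up to a null set.
Cylinders shrink to points, by Lemma~\ref{lem:distortion}. So by the martingale
convergence theorem, the proportion of $Y$ in the cylinders around almost any
point of $Y$ tends to $1$. Taking cylinders that are mapped onto $\Delta_0$ and
using bounded distortion, we get $\Leb(\Delta_0\setminus Y)=0$. Applied to the
set where the density of $\nu$ is positive, and to invariant sets, this shows
that $\nu$ is equivalent to Lebesgue measure on $\Delta_0$ and is ergodic.

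The return time is $1+n_1$. There are finitely many matrices $X$, and
\[
\Leb\{n_1\ge k\}\le\sum_X\Leb(XL^k\Delta)\le\sum_X(1+k)^{1-d}.
\]
As $d\ge3$, the return time is $\nu$-integrable. The usual tower construction
then gives an ergodic, absolutely continuous, $g$-invariant probability measure
whose restriction to $\Delta_0$ is a multiple of $\nu$. It is equivalent to
$\Leb$, because $g$ maps each simplex $G\Delta\subset\Delta_0$ onto $\Delta$ up
to a null set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algo}]
We may assume that $\eta<1/(d-1)$. Let $T_N$ be the time of the $N$-th return of
$x$ to $\Delta_0$. We have $|XL^n|\le C(1+n)|X|$, with $|X|\le C_\delta Q$ for
good pairs and $|X|\le CQ^2$ for bad pairs. On the simplex $XL^n\Delta$, the
semi-norm of $(XL^n)^*$ is at most $C_\delta Q^{-1/(d-1)}$ for good pairs and at
most $D_d$ for bad pairs. By Lemma~\ref{lem:freq} and~\eqref{eq:submult}, almost
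every $x\in\Delta_0$ satisfies
\begin{align*}
\limsup_N\frac1N\log|A_{T_N}(x)|&\le\alpha:=(1+\theta+3d^2\theta)\log Q+C_\delta,\\
\limsup_N\frac1N\log\|A_{T_N}(x)^*\|_x&\le-\beta:=-\frac{1-\theta}{d-1}\log Q+C_\delta .
\end{align*}
Choose $\delta$ small and then $Q$ large, so that $\beta/\alpha>1/(d-1)-\eta$.

By the ergodic theorem, $T_N/N$ tends to a finite limit $\tau\ge1$. By the
min-max principle, the second singular value of a matrix $W$ is at most
$C\|W^*\|_x$. Hence $\tau\gamma_1\le\alpha$ and $\tau\gamma_2\le-\beta<0$. The
exponents have sum zero, so $\gamma_1>0$ and
$-\gamma_2/\gamma_1\ge\beta/\alpha$.

For $T_N\le n<T_{N+1}$ we have $\|A_n(x)^*\|_x\le D_d\|A_{T_N}(x)^*\|_x$ and
$|A_n(x)|\le|A_{T_{N+1}}(x)|$. With~\eqref{eq:dual}, this gives the last
assertion of property 4 for almost every $x\in\Delta_0$. Almost every other point
reaches $\Delta_0$ after finitely many factors $L$, which affect only the
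constants.
\end{proof}

Finally, the proof of Lemma~\ref{lem:measure} shows that almost every point lies
in a full $g$-cylinder of positive rank. Up to a null set, such a cylinder is a
simplex $W\Delta$ with $W$ a product of admissible matrices. The maximal ones are
disjoint. Their matrices thus form a countable family whose simplices tile
$\Delta$ up to a null set, and whose primitive products are all Pisot.

\begin{thebibliography}{99}
\bibitem{AI} P.~Arnoux and S.~Ito, \emph{Pisot substitutions and Rauzy fractals},
Bull. Belg. Math. Soc. Simon Stevin 8 (2001).
\bibitem{AD} A.~Avila and V.~Delecroix, \emph{Some monoids of Pisot matrices},
arXiv:1506.03692.
\bibitem{BST} V.~Berth\'e, W.~Steiner and J.~M.~Thuswaldner, \emph{On the second
Lyapunov exponent of some multidimensional continued fraction algorithms}, Math.
Comp. 90 (2021); arXiv:1910.09386.
\bibitem{FF} H.~R.~P.~Ferguson and R.~W.~Forcade, \emph{Generalization of the
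Euclidean algorithm for real numbers to all dimensions higher than two}, Bull.
Amer. Math. Soc. (N.S.) 1 (1979).
\bibitem{Ful} W.~Fulton, \emph{Introduction to toric varieties}, Princeton
University Press, 1993.
\bibitem{Har} D.~M.~Hardcastle, \emph{The three-dimensional Gauss algorithm is
strongly convergent almost everywhere}, Experiment. Math. 11 (2002).
\bibitem{HK} D.~M.~Hardcastle and K.~Khanin, \emph{The $d$-dimensional Gauss
transformation: strong convergence and Lyapunov exponents}, Experiment. Math. 11
(2002).
\bibitem{ILT} H.~Ito, N.~Langeveld and J.~Thuswaldner, \emph{Convergence and
combinatorics of the Reverse algorithm}, arXiv:2602.14142.
\bibitem{IY} S.~Ito and M.~Yuri, \emph{Number theoretical transformations with
finite range structure and their ergodic properties}, Tokyo J. Math. 10 (1987).
\bibitem{Lag93} J.~C.~Lagarias, \emph{The quality of the Diophantine
approximations found by the Jacobi--Perron algorithm and related algorithms},
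Monatsh. Math. 115 (1993).
\bibitem{Lag94} J.~C.~Lagarias, \emph{Geodesic multidimensional continued
fractions}, Proc. London Math. Soc. 69 (1994).
\bibitem{Ren} A.~R\'enyi, \emph{Representations for real numbers and their
ergodic properties}, Acta Math. Acad. Sci. Hungar. 8 (1957).
\bibitem{Sch} F.~Schweiger, \emph{Multidimensional continued fractions}, Oxford
University Press, 2000.
\end{thebibliography}

\end{document}
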